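\documentclass[aps,pra,twocolumn]{revtex4}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Sharp conditions for the persistence of equilibrium states in a double-well potential shaken with arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the coupled nonlinear Schr\"odinger equations that describe a periodically curved Kerr coupler or a Bose-Einstein condensate in a shaken double well. The drive reverses its sign after half a period, but its amplitude and waveform are otherwise arbitrary. Let $c$ be the coupling, $N$ the scaled norm and $\omega$ the drive frequency. We prove that for $\omega\ge2\sqrt3\,c$ self-trapped periodic states exist for every $N>2c$ and every drive, so that shaking cannot postpone the onset of self-trapping. The constant $2\sqrt3$ is the best possible. We also prove that there are exactly two symmetry-preserving periodic states for every drive if and only if $\omega^2\ge2c(2c+N)$. Explicit criteria for the stabilization and destabilization of these two states are derived without averaging. The proofs combine fixed point theory on the Bloch sphere with two optimal bounds on the rotation of small perturbations.
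\end{abstract}

\maketitle

\section{Introduction}

Periodic forcing is a standard way of controlling the transport of waves. It can stop the spreading of a wave packet in a lattice \cite{dunlap} and the tunneling between two wells \cite{grossmann}. The second effect has been observed in curved optical couplers \cite{dellavalle} and with atoms in driven double wells \cite{kierig}. Nonlinearity inhibits tunneling by a different mechanism. An undriven nonlinear double well has a symmetric and an antisymmetric equilibrium. When the scaled norm $N$ exceeds twice the coupling $c$, the symmetric one becomes unstable and two self-trapped states branch off from it \cite{smerzi,albiez}.

Under a drive, the role of the equilibria is taken by periodic orbits, also called nonlinear Floquet states. Holthaus and Stenholm \cite{holthaus} discussed them with the help of the Poincar\'e-Birkhoff theorem. For a fast sinusoidal drive of amplitude $a$, averaging replaces $c$ by $cJ_0(a)$ and predicts self-trapped states for $N>2c|J_0(a)|$ \cite{wang,luo}. In this approximation a drive can only lower the threshold.

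The work closest to ours is that of Jiang, Susanto, Benson and Cliffe \cite{jiang}. They continued the three types of equilibria numerically. They found that the drive can reverse the stability of the symmetric and antisymmetric states, and that it can destabilize the self-trapped ones by period doubling. They also showed that averaging may move the threshold in the wrong direction. With the frequency scaled to one, their expansion for a weak sinusoidal drive at $N=2c$ gives the Floquet multipliers
\begin{equation}
\lambda=1\pm\pi Na\sqrt{1-3N^2}+\mathcal O(a^2)
\label{jsbc}
\end{equation}
for the symmetric state. Such a drive therefore raises the threshold when $2c>1/\sqrt3$.

Later studies have treated slower modulation of the coupling \cite{lyu}, drives with two harmonics \cite{le}, and the relation to many-body Floquet states \cite{seligmann}. To our knowledge, the existing thresholds and counts of states for this model all rest on numerics, averaging or expansions for a prescribed waveform. Results that cover a whole class of forcings are known for the pendulum, notably from the work of Ortega \cite{ortega}.

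Here we obtain results of that kind for the double well, with optimal constants. Our main result is that the number $1/\sqrt3$ in \eqref{jsbc} governs all amplitudes and waveforms. If $2c\le1/\sqrt3$, no drive removes the self-trapped states at any $N>2c$, however large $N$ is. Just above this value of $2c$, a drive can remove them. Next, we find the exact frequency range in which there are precisely two symmetry-preserving states for every drive. Finally, we give rigorous criteria for their stability. These extend the instability in \eqref{jsbc} to finite amplitudes and prove a stabilization that was found numerically in \cite{jiang}.

Section II introduces the model and states the two estimates on which the analysis rests. Self-trapped states are treated in Section III. Sections IV and V concern the persistence and the stability of the symmetric and antisymmetric states. In Section VI we prove the two estimates and analyze the symmetry breaking point. Section VII concludes the paper.

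\section{Governing equation and methods}

We use the tight-binding model of \cite{jiang},
\begin{equation}
\begin{aligned}
i\dot u_1&=|u_1|^2u_1-qu_1+c\,e^{-ix_0(z)}u_2,\\
i\dot u_2&=|u_2|^2u_2-qu_2+c\,e^{ix_0(z)}u_1,
\end{aligned}
\label{gov}
\end{equation}
with the nonlinearity coefficient and the drive frequency scaled to one. The dot denotes $d/dz$, the coupling $c$ is positive, and the norm $N=|u_1|^2+|u_2|^2>0$ is conserved. We write
\[
v=2c,\qquad \Omega=\sqrt{v(v+N)}.
\]
Here $\Omega$ is the frequency of small oscillations about the undriven antisymmetric state.

A function is called antiperiodic if $f(z+\pi)=-f(z)$. By a \emph{drive} we mean any continuous, real, antiperiodic function $x_0$. The case studied in \cite{jiang} is $x_0=a\sin z$. The mean over $[0,2\pi]$ is denoted by $\av{f}$, and $\|f\|=\av{|f|^2}^{1/2}$. For antiperiodic $f$, we write $\partial^{-1}f$ for its unique antiperiodic primitive.

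Let $X+iY=2u_1^*u_2/N$ and $\Delta=(|u_1|^2-|u_2|^2)/N$. The unit vector $S=(X,Y,\Delta)$ satisfies
\begin{equation}
\dot S=(v\cos x_0,\;v\sin x_0,\;N\Delta)\times S.
\label{bloch}
\end{equation}
This is a Hamiltonian flow on the sphere, with $H=v(X\cos x_0+Y\sin x_0)+N\Delta^2/2$. A \emph{state} is a $2\pi$-periodic solution of \eqref{bloch}. Equivalently, it is a periodic solution of \eqref{gov} of norm $N$ for a suitable $q$, taken up to an overall phase. Stability and multipliers always refer to \eqref{bloch}.

Exchanging the wells acts as the rotation $\sigma(X,Y,\Delta)=(X,-Y,-\Delta)$. If $S(z)$ is a solution, so is its mirror image $\sigma S(z+\pi)$. We call a state \emph{balanced} if it equals its mirror image. As in \cite{luo,jiang}, we regard it as \emph{self-trapped} if $\av\Delta\neq0$. Self-trapped states come in mirror pairs with opposite values of $\av\Delta$.

Away from the poles, put $\Delta=\sin\beta$, $X+iY=e^{i\theta}\cos\beta$ and $\phi=\theta-x_0$. Then
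\begin{equation}
\dot\beta=v\sin\phi,\quad \dot\theta=(N-w)\sin\beta,\quad w=\frac{v\cos\phi}{\cos\beta}.
\label{angles}
\end{equation}
The reduced equations in \cite{jiang} differ from these by the sign of $\Delta$. Whatever the drive,
\begin{equation}
\dot\beta^2+w^2\cos^2\beta=v^2.
\label{constraint}
\end{equation}

A perturbation has the orthonormal components $\xi=\delta\beta$ and $p=\cos\beta\,\delta\theta$. Linearizing \eqref{angles} gives
\begin{equation}
\dot\xi=wp,\qquad \dot p=(N\cos^2\beta-w)\xi.
\label{lin}
\end{equation}
The direction $\psi=\arg(\xi+ip)$, i.e.\ the Pr\"ufer angle, obeys
\begin{equation}
\dot\psi=N\cos^2\beta\cos^2\psi-w.
\label{psi}
\end{equation}
Solutions of \eqref{psi} preserve their order, and adding $\pi$ to a solution gives another solution.

We call $I=[z_0,z_0+\pi]$ a \emph{crossing interval} of a solution of \eqref{bloch} if $\Delta(z_0+\pi)=-\Delta(z_0)$. The function $\beta$ has Lipschitz constant $v$. Comparing $\beta(z)$ with its values at both ends of such an interval gives
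\begin{equation}
|\beta|\le\pi v/2\quad\text{on } I.
\label{band}
\end{equation}
For $v<1$ the solution therefore avoids the poles on $I$. For $v\le1/\sqrt3$ we have
\begin{equation}
\cos\beta>0.61,\qquad |w|\le\tfrac53v\quad\text{on } I.
\label{band2}
\end{equation}
If $\beta\equiv0$ on $I$, then $\theta$ and $\phi$ are constant there by \eqref{angles}. So is $x_0$, and antiperiodicity forces $x_0\equiv0$.

The following bounds on the rotation of perturbations are proved in Section VI.

\begin{lemma}
Let $I$ be a crossing interval. Suppose that $\Omega<1$, or that $\Omega=1$ and $\beta\not\equiv0$ on $I$. Then a solution of \eqref{psi} with $\cos\psi(z_0)=0$ satisfies $|\psi(z_0+\pi)-\psi(z_0)|<\pi$.
\end{lemma}

\begin{lemma}
Let $I$ be a crossing interval and let $v\le1/\sqrt3$. Suppose that $N>v$, or that $N=v$ and $x_0\not\equiv0$. Then the solution of \eqref{psi} with $\psi(z_0)=0$ satisfies $\psi(z_0+\pi)>0$.
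\end{lemma}

We use the standard properties of the fixed point index \cite{granas} and two forms of Wirtinger's inequality. The first is $\|f\|\le\|\dot f\|$ for $2\pi$-periodic $f$ of zero mean. The second is
\begin{equation}
\int_0^L|f|^2\le\frac{L^2}{\pi^2}\int_0^L|\dot f|^2\quad\text{if } f(L)=-f(0).
\label{wirt}
\end{equation}

\section{Persistence of asymmetric self-trapped states}

Without a drive, the self-trapped equilibria exist exactly for $N>v$. The next theorem shows when self-trapped states exist in this whole range for every drive.

\begin{theorem}
(i) Let $v\le1/\sqrt3$. For every $N>v$ and every drive there is a mirror pair of self-trapped states whose multipliers are on the unit circle or on the negative real axis. The same holds at $N=v$ for every nonzero drive.

(ii) If in addition $v+N<1/2$, these multipliers are on the unit circle.

(iii) The constant $1/\sqrt3$ cannot be increased. Let $1/\sqrt3<v<1/\sqrt2$ and $x_0=a\sin z$, with $a\ne0$ sufficiently small. Then there is no self-trapped state for
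\begin{equation}
v\le N\le v+\tfrac18v(3v^2-1)a^2.
\label{gap}
\end{equation}
\end{theorem}

Thus the only exponential instability available to the states in (i) is of the period-doubling type. We prove (i) separately for $\Omega<1$ and $\Omega\ge1$. In each case it suffices to find one self-trapped state whose monodromy matrix has trace at most $2$, since that matrix has determinant one. Part (iii) is proved in Section VI.

\subsection{The case $\Omega<1$}

We use two published facts. The first is Floer's theorem \cite{floer}. Take a smooth $2\pi$-periodic Hamiltonian on the sphere for which no $2\pi$-periodic orbit has the multiplier $1$. Such Hamiltonians, called nondegenerate, are dense. Their Floer homology, graded modulo $4$ by the Conley-Zehnder index, is the homology of the sphere. Hence there is an orbit of index $1$ and an orbit of index $-1$, modulo $4$. This index has been applied to maps of the sphere in, e.g., \cite{collier}.

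The second fact is the geometric meaning of the index \cite{hwz}. Measure angles in a frame along the orbit that extends over a spanning disk. The index equals $2k+1$ exactly when every nonzero solution of the linearized equation turns, in one period, through an angle in $(2\pi k,2\pi k+2\pi)$. This property does not depend on the starting time.

Orient the sphere by the frame $(\xi,p)$. Both indices $\pm1$ occur, so whatever the sign convention there is an orbit whose turning angles all lie in
\begin{equation}
(-2\pi,0)+4\pi\mathbb Z.
\label{turn}
\end{equation}
Its monodromy matrix has no positive eigenvalue, so its trace is less than $2$.

Choose nondegenerate Hamiltonians $H_j$ that converge to $H$ in $C^2$ on the sphere, uniformly in $z$. Let $S_j$ be an orbit of $H_j$ with property \eqref{turn}. A subsequence converges, together with the linearized flows, to a state $S$ of \eqref{bloch} with trace at most $2$. We claim that $S$ is self-trapped.

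Suppose that $\av\Delta=0$. The function $\Delta(z)+\Delta(z+\pi)$ then has zero mean, so it vanishes at some $z_0$. Both $[z_0,z_0+\pi]$ and $[z_0+\pi,z_0+2\pi]$ are crossing intervals. By \eqref{band2} the orbit avoids the poles, and
\[
|\av{\dot\theta}|=|\av{w\sin\beta}|\le\tfrac53v<1.
\]
Since $\av{\dot\theta}$ is an integer, it vanishes. Hence $S$, and $S_j$ for large $j$, are contractible in the sphere with the poles removed. The frame $(\xi,p)$ therefore extends over a spanning disk. Passing to the limit in \eqref{turn}, we see that no solution of \eqref{psi} along $S$ has
\begin{equation}
0<\psi(z_0+2\pi)-\psi(z_0)<2\pi.
\label{forbidden}
\end{equation}

Now apply the lemmas to the two crossing intervals in turn, using the preservation of order. By Lemma 2, the solution starting at $\psi=0$ has a positive increment over the period. By Lemma 1, the solution starting at $\psi=\pi/2$ has an increment below $2\pi$. The increment depends continuously on the initial angle, so some solution satisfies \eqref{forbidden}. This contradiction proves the claim.

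\subsection{The case $\Omega\ge1$}

Here $N\ge1/v-v\ge2/\sqrt3$. Put $m=1/(2N)$, so that $m^2\le3/16$. We first show that no state has $\av\Delta=m$, even if $v$ is replaced by any $v'\in[0,v]$.

For such a state, define
\[
W=(X+iY)\exp\Big(-iN\int_0^z\Delta\Big).
\]
Then $W(2\pi)=-W(0)$, and \eqref{bloch} gives $|\dot W|=v'|\Delta|$. By \eqref{wirt},
\[
1-\av{\Delta^2}=\|W\|^2\le4\|\dot W\|^2\le\tfrac43\av{\Delta^2},
\]
so $\av{\Delta^2}\ge3/7$. We also have
\[
\av{\Delta^2}-m^2\le\av{\dot\Delta^2}\le\tfrac13\big(1-\av{\Delta^2}\big).
\]
Together these give $m^2\ge\frac43\cdot\frac37-\frac13=\frac5{21}>\frac3{16}$, which is a contradiction.

Let $\mathcal U_{v'}$ be the open set of initial points whose trajectories satisfy $\av\Delta>m$. We have shown that no fixed point of the period map can enter or leave this set as $v'$ varies. The fixed point index on $\mathcal U_{v'}$ is therefore independent of $v'$. At $v'=0$ the set is the cap $\Delta>m$, whose closure is an invariant disk, so the index is $1$.

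A fixed point with trace greater than $2$ is isolated and has index $-1$. Consequently $\mathcal U_v$ contains a fixed point with trace at most $2$. It is self-trapped, and the proof of (i) is complete.

\subsection{Absence of period doubling}

A tangent vector $\eta\perp S$ evolves according to
\[
\dot\eta=v(\cos x_0,\sin x_0,0)\times\eta+Ne_3\times(\Delta\eta+\eta_3S),
\]
where $e_3=(0,0,1)$. Orthogonality gives $|\Delta\eta+\eta_3S|^2=\Delta^2|\eta|^2+\eta_3^2\le|\eta|^2$. The direction of $\eta$ thus moves with speed at most $v+N$. If $v+N<1/2$, it cannot be reversed in one period. There is then no negative multiplier, which proves (ii).

\section{Persistence of symmetric and antisymmetric states}

The symmetric and antisymmetric equilibria $S=(\pm1,0,0)$ are balanced. We now ask whether their continuations can fold, or be joined by other balanced states, as the drive grows.

\begin{theorem}
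(i) If $\Omega\le1$, there are exactly two balanced states for every drive.

(ii) If $\Omega<1$, one of them has $\av\theta=0$ and the other has $\av\theta=\pi$, modulo $2\pi$. For the drives $ax_0$, they depend analytically on $(a,v,N)$ for all real $a$. At $a=0$ they are the symmetric and the antisymmetric equilibrium, respectively.

(iii) If $\Omega>1$, there is a smooth drive with at least four balanced states.
\end{theorem}

\begin{proof}
We use the half-period map, as is usual for systems with this symmetry \cite{swift}. Let $G$ be the flow from $0$ to $\pi$ followed by $\sigma$. Its fixed points correspond to the balanced states. It preserves area and orientation, and its Lefschetz number is $2$.

Along a balanced state that avoids the poles, the coefficients of \eqref{lin} have period $\pi$. Let $M$ be the transfer matrix of \eqref{lin} over $[0,\pi]$. Then $\det M=1$, the derivative of $G$ is $-M$, and the monodromy matrix is $M^2$. If $2+\tr M\neq0$, the fixed point is nondegenerate and its index is the sign of this number.

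(i) For a balanced state, every interval of length $\pi$ is a crossing interval. Since $v<1$, the state avoids the poles. Assume first that $\Omega<1$ or $\beta\not\equiv0$. Let $P$ be the map $\psi(0)\mapsto\psi(\pi)$ defined by \eqref{psi}.

If a solution had $\psi(\pi)=\psi(0)\pm\pi$, then by periodicity $\psi(z+\pi)=\psi(z)\pm\pi$ for all $z$. It would also pass through a zero of $\cos\psi$, which contradicts Lemma 1. That lemma also gives $|P(\pi/2)-\pi/2|<\pi$. By continuity,
\begin{equation}
|P(\psi)-\psi|<\pi\quad\text{for all }\psi.
\label{Pbound}
\end{equation}
Hence $M$ has no negative eigenvalue, and $\tr M>-2$.

Unless $\Omega=1$ and $x_0\equiv0$, this applies to every fixed point of $G$. They all have index $+1$, so there are exactly two. In the remaining case, it shows that a nonstationary balanced state would be isolated. That is impossible, because its translates in $z$ are balanced too. Only $(\pm1,0,0)$ are left.

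(ii) The map $G$ is analytic in the initial point and in $(a,v,N)$. By the implicit function theorem, both fixed points are locally analytic in the parameters. For a balanced state, $\theta(z)+\theta(z+\pi)$ is a constant multiple of $2\pi$. Thus $\av\theta$ is $0$ or $\pi$ modulo $2\pi$, and this label is locally constant. Each label occurs once at $a=0$, hence once for every $a$.

(iii) We choose the state first and deduce the drive. Given a smooth antiperiodic function $\phi$, define successively
\begin{gather*}
\beta=\partial^{-1}(v\sin\phi),\qquad w=v\cos\phi/\cos\beta,\\
\theta=\partial^{-1}[(N-w)\sin\beta],\qquad x_0=\theta-\phi.
\end{gather*}
Provided that $|\beta|<\pi/2$, this gives a smooth drive and a balanced state for it.

Fix $\phi_1$ such that $w_1=v\cos\phi_1\in(0,N)$. Take $\phi=\pi$ on $(0,\pi/\Omega)$. Divide $(\pi/\Omega,\pi)$ into $2k$ equal parts, and let $\phi$ take the values $\pm\phi_1$ alternately on them. Extend $\phi$ antiperiodically and smooth its jumps on a set of measure $\mathcal O(1/k)$ per period.

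As $k\to\infty$, $\beta\to0$ uniformly. Also $w$ converges in $L^1$ to $-v$ on the first interval and to $w_1$ on the second. The limiting transfer matrix of \eqref{lin} over the first interval is minus the identity. Therefore
\[
\tr M\to-2\cosh\big[\pi(1-\Omega^{-1})\sqrt{w_1(N-w_1)}\big]<-2.
\]
For large $k$, $G$ has a fixed point of index $-1$. An isolated fixed point of a smooth map of a surface that preserves area and orientation has index at most $1$ \cite{simon}. There must be at least three other fixed points.
\end{proof}

For $\Omega<1$ we may therefore speak of \emph{the} symmetric and \emph{the} antisymmetric state at any drive amplitude.

\section{Stabilization and destabilization of symmetric and antisymmetric states}

Our stability criteria involve the drive only through the two numbers
\[
J=\av{\cos x_0},\qquad K=\|\partial^{-1}\sin x_0\|.
\]
A balanced state is called elliptic if $|\tr M|<2$. Such a state is linearly stable.

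\begin{theorem}
Let $v\le\min(N,1/\sqrt3)$, $\Omega<1$ and $x_0\not\equiv0$. Put $\epsilon=1$ for the symmetric state and $\epsilon=-1$ for the antisymmetric state.

(i) The state has a real multiplier greater than $1$, and is unstable, if
\begin{equation}
\epsilon J>\frac{\pi^2}{16}\,vN(1-J^2).
\label{unstable}
\end{equation}

(ii) The state is elliptic if
\begin{equation}
-\epsilon J>v(N+3v)\,(|J|+K).
\label{stable}
\end{equation}

(iii) For each drive and almost every $(v,N)$, the state is Lyapunov stable whenever it is elliptic.
\end{theorem}

\begin{proof}
Write $\vartheta=\theta-\av\theta$ and $\kappa=N-w$. The functions $\beta$ and $\vartheta$ are antiperiodic, the bounds \eqref{band} and \eqref{band2} hold everywhere, and $\cos(\phi-\vartheta)=\epsilon\cos x_0$.

(i) We first establish that
\begin{equation}
\av w\ge\epsilon vJ,\qquad \av{w^2}\le v^2.
\label{moments}
\end{equation}
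Taylor's formula gives $\epsilon\cos x_0\le\cos\phi+\vartheta\sin\phi+\vartheta^2/2$. We multiply by $v$ and average, using $\av{\vartheta\dot\beta}=-\av{\kappa\beta\sin\beta}$ and $\|\vartheta\|\le\|\kappa\sin\beta\|$. With $E=\beta\sin\beta+\cos\beta-1$, the result is
\[
\epsilon vJ-\av w\le\big\langle-N(1-\cos\beta)-\kappa E+\tfrac v2\kappa^2\sin^2\beta\big\rangle.
\]
Comparing derivatives shows that $\frac12\sin^2\beta\le E\le1-\cos\beta$. The right side is thus at most $\av{E(v\kappa^2-\kappa-N)}$.

By \eqref{band2}, $-\frac23v\le\kappa\le\frac83N$ and $v\kappa\le\Omega^2+\frac23v^2\le\frac{11}9$. For $\kappa\ge0$ we obtain $v\kappa^2\le\frac{11}9\kappa\le\kappa+N$. For $\kappa<0$ we obtain $v\kappa^2\le\frac49v^3\le\frac v3\le\kappa+N$. This proves the first bound in \eqref{moments}. The second follows from \eqref{constraint}, \eqref{band2} and Wirtinger's inequality:
\[
\av{w^2}-v^2\le\av{v^2\tan^2\beta-\dot\beta^2}\le\av{\beta^2-\dot\beta^2}\le0.
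\]

Let $\Psi$ be the $\pi$-periodic primitive of $w-\av w$ with $\max\Psi=-\min\Psi$. Its total variation over $[0,\pi]$ is at least $4\max|\Psi|$, so $|\Psi|\le\frac\pi4\|w-\av w\|$. By \eqref{unstable} and \eqref{moments},
\[
N\Psi^2\le\frac{\pi^2}{16}Nv^2(1-J^2)<\av w.
\]
The periodic function $\tilde\psi=\pi/2-\Psi$ therefore satisfies
\[
d\tilde\psi/dz=\av w-w>N\cos^2\beta\cos^2\tilde\psi-w.
\]
By comparison, $P(\tilde\psi(0))<\tilde\psi(0)$. Lemma 2 gives $P(0)>0$. The $\pi$-periodic function $P(\psi)-\psi$ thus changes sign and has two zeros modulo $\pi$. Hence $M$ has two independent eigenvectors with positive eigenvalues, and it is not the identity. It follows that $\tr M>2$.

(ii) Put $\Gamma=v(N+3v)$. Condition \eqref{stable} implies $\Gamma<1$ and $\epsilon J<-\Gamma K/(1-\Gamma)$. From \eqref{band} and \eqref{band2},
\[
\|\vartheta\|\le(N+\tfrac53v)\|\beta\|,\qquad \sec\beta-1\le\tfrac56\beta^2\le\tfrac43v|\beta|.
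\]
The function $\dot\beta+\epsilon v\sin x_0$ is antiperiodic and bounded in modulus by $v|\vartheta|$. Hence
\[
\|\beta\|\le vK+v\|\vartheta\|\le vK+\Gamma\|\beta\|.
\]
Combining these bounds, we find
\begin{align*}
\av w&\le v\big(\epsilon J+\|\vartheta\|+\av{\sec\beta-1}\big)\\
&\le\epsilon vJ+\Gamma\|\beta\|\le v\Big(\epsilon J+\frac{\Gamma K}{1-\Gamma}\Big)<0.
\end{align*}
Integrating \eqref{psi} now gives $P(\psi)>\psi$ for every $\psi$. Together with \eqref{Pbound}, this shows that $M$ has no real eigenvector. Hence $|\tr M|<2$.

(iii) We follow Ortega \cite{ortega} in passing from linear to nonlinear stability outside a null set. By Theorem 2, $\tr M$ is analytic on the connected region $\Omega<1$. It tends to $2$ as $v,N\to0$. Either it is identically $2$ and there is nothing to prove, or it is nonconstant and preimages of null sets under it are null.

In the latter case, the rotation number is Diophantine at almost every parameter point where the state is elliptic. An elliptic fixed point of a real analytic area-preserving map with a Diophantine rotation number is Lyapunov stable \cite{russmann}.
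\end{proof}

Since $vN<1$, condition \eqref{unstable} holds for the symmetric state whenever $\av{\cos x_0}\ge1/2$. As $v,N\to0$, the two criteria reduce to the sign rule predicted by averaging.

For $x_0=a\sin z$ we have $J=J_0(a)$ and
\[
K^2=2\sum_{k=1,3,\dots}\frac{J_k(a)^2}{k^2}\le\frac{16}9J_1(a)^2+\frac{1-J_0(2a)}{18}.
\]
We give two applications, using tabulated values of the Bessel functions \cite{as}.

First, let $N=v\le1/\sqrt3$. Then \eqref{unstable} holds for the symmetric state if $J_0(a)>\pi^2/48\approx0.206$. Since $J_0(2)\approx0.224$, that state is unstable for all $0<a\le2$. This includes $N=1/\sqrt3$, where \eqref{jsbc} is inconclusive.

Second, take $c=0.1$, $N=2$ and $a=3.5$, the values at which a stabilized symmetric state was observed in \cite{jiang}. Here $\Omega^2=0.44$, $J_0(3.5)\approx-0.3801$, $J_1(3.5)\approx0.1374$ and $J_0(7)\approx0.3001$, so $K<0.27$. The right sides of \eqref{unstable} and \eqref{stable} are below $0.25$ and $0.34$, respectively. The symmetric state is therefore elliptic, and the antisymmetric state is unstable.

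\section{Analytical estimates: rotation bounds and the symmetry breaking point}

\subsection{Proof of Lemma 1}

We turn the statement into a minimal-time problem on an auxiliary sphere. For $0\le s\le1$, let $\psi_s$ solve \eqref{psi} with the right side multiplied by $s$ and with $\psi_s(z_0)=\psi(z_0)$. Consider the unit vector
\[
n=(\sin\beta,\;\cos\beta\cos\psi_s,\;\cos\beta\sin\psi_s).
\]
Its velocity has the orthonormal components
\[
(\dot\beta,\cos\beta\,\dot\psi_s)=(\dot\beta,-sw\cos\beta)+(0,sNn_2^2\cos\beta).
\]
By \eqref{constraint}, $|\dot n|\le v+Nn_2^2\cos\beta$.

Let $\rho(z)$ be the spherical distance from $n(z_0)$ to $n(z)$. The point $n(z_0)$ lies on the great circle $n_2=0$, so $|n_2|\le\sin\rho$. The function $\rho$ is Lipschitz, and almost everywhere
\begin{equation}
\dot\rho\le v+N\cos\beta\sin^2\rho\le v+N\sin^2\rho.
\label{speed}
\end{equation}

Suppose that $\psi_s$ changes by $\pm\pi$ over $I$. Since $\beta$ changes sign, $n(z_0+\pi)=-n(z_0)$, and so $\rho$ increases from $0$ to $\pi$. By \eqref{speed}, the length of $I$ satisfies
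\[
\pi\ge\int_0^\pi\frac{d\rho}{v+N\sin^2\rho}=\frac\pi\Omega.
\]
This is impossible for $\Omega<1$. For $\Omega=1$ it requires equality in \eqref{speed} almost everywhere. Then $0<\rho<\pi$ inside $I$, and so $\beta\equiv0$, which is excluded.

The change of $\psi_s$ over $I$ is continuous in $s$, vanishes at $s=0$, and never equals $\pm\pi$. Its modulus at $s=1$ is therefore less than $\pi$. \hfill$\square$

\subsection{Proof of Lemma 2}

Put $g=\cos^2\beta-w/v$. The main step is the inequality
\begin{equation}
\int_Ig\ge\frac13\int_Ig^2.
\label{key}
\end{equation}
We reduce it to \eqref{wirt} by a nonlinear change of variable. Define
\[
C=\cos\beta,\quad U=\frac1C-C^2,\quad F=\operatorname{sgn}(\beta)\sqrt{U+\frac{U^2}3}.
\]
Since $U$ is even and analytic, with $U\sim3\beta^2/2$ near zero, $F$ is a smooth odd function of $\beta$.

With $h=1-\cos\phi\ge0$ we have $g=h/C-U$. We use $2/C\le3+2U$ and $h(2-h)=\sin^2\phi=\dot\beta^2/v^2\ge3\dot\beta^2$ to obtain
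\begin{align}
g-\frac{g^2}3&=\frac h{3C}\Big(3+2U-\frac hC\Big)-F^2\nonumber\\
&\ge\frac{3+2U}{6C}\,h(2-h)-F^2\nonumber\\
&\ge\frac{3+2U}{2C}\,\dot\beta^2-F^2.
\label{pointwise}
\end{align}

Let a prime denote $d/d\beta$. Then
\[
F'^2=\frac{U'^2(3+2U)^2}{12U(3+U)},\qquad U'=\frac{(1+2C^3)\sin\beta}{C^2}.
\]
Thus $F'^2\le(3+2U)/(2C)$ wherever the quantity
\[
6U(3+U)-CU'^2(3+2U)=\frac{(1-C)^2}{C^4}\,Q(C)
\]
is nonnegative. Expanding the left side gives
\begin{align*}
Q(C)={}&-2-7C-4C^2+14C^3+20C^4+20C^5\\
&+14C^6-4C^7-16C^8-8C^9.
\end{align*}
For $0<C\le1$,
\begin{align*}
\frac d{dC}\frac Q{C^2}={}&4C^{-3}+7C^{-2}+14+40C+60C^2+56C^3\\
&-20C^4-96C^5-56C^6\\
\ge{}&(181-172)C^4>0.
\end{align*}
At $C=0.61$ the positive terms of $Q$ sum to more than $8.35$, and the moduli of the negative terms sum to less than $8.29$. Hence $Q>0$ on $[0.61,1]$, which by \eqref{band2} contains all the values of $C$ that occur.

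It now follows from \eqref{pointwise} that $g-g^2/3\ge\dot F^2-F^2$. The function $F(\beta(z))$ takes opposite values at the ends of $I$, so \eqref{wirt} yields \eqref{key}.

We next deduce the lemma. Suppose first that $g\not\equiv0$, so that $\int_Ig>0$. For $0<s\le1$, let
\[
\dot\chi_s=v(sg-\sin^2\chi_s),\qquad \chi_s(z_0)=0.
\]
For small $s$ we have $\chi_s(z_0+\pi)=sv\int_Ig+\mathcal O(s^2)>0$. Assume that $\chi_s(z_0+\pi)=0$ for some $s$. Integrating the equation and using \eqref{wirt} gives
\[
s\int_Ig=\int_I\sin^2\chi_s\le\int_I\dot\chi_s^2.
\]
We also square the identity $svg=\dot\chi_s+v\sin^2\chi_s$ and integrate. The cross term is a total derivative and drops out, so
\[
s^2v^2\int_Ig^2=\int_I\dot\chi_s^2+v^2\int_I\sin^4\chi_s>\int_I\dot\chi_s^2.
\]
Hence $\int_Ig<sv^2\int_Ig^2\le\frac13\int_Ig^2$, contrary to \eqref{key}. By continuity in $s$, $\chi_1(z_0+\pi)>0$. Since $N\ge v$, Eq.~\eqref{psi} gives $\dot\psi\ge v(g-\sin^2\psi)$. By comparison, $\psi(z_0+\pi)\ge\chi_1(z_0+\pi)>0$.

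If instead $g\equiv0$, then $\cos\phi=\cos^3\beta$, and so $\dot\beta^2=v^2(1-\cos^6\beta)\le3v^2\beta^2$. As $\beta$ has a zero in $I$, Gronwall's inequality gives $\beta\equiv0$. Then $x_0\equiv0$, so $N>v$ by hypothesis. The right side of $\dot\psi=N\cos^2\psi-v$ is positive at $\psi=0$, and the conclusion follows again. \hfill$\square$

\subsection{Proof of Theorem 1(iii)}

The expansion below is a nonlinear extension of the one that led to \eqref{jsbc} in \cite{jiang}. We must also rule out states far from the equilibria.

Let $1/\sqrt3<v<1/\sqrt2$, and take first $a=0$ and $N=v$. From \eqref{bloch},
\[
\ddot\Delta+v^2(1-X)\Delta=0,\qquad 0\le v^2(1-X)\le2v^2<1.
\]
Suppose that a state has $\Delta\not\equiv0$. The zeros of $\Delta$ are simple, and by Sturm's theorem they are more than $\pi$ apart. A $2\pi$-periodic function with a simple zero has at least two zeros per period, so $\Delta$ has none. Averaging the equation then gives $X\equiv1$, which is a contradiction. Thus the only states are $(\pm1,0,0)$.

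By compactness, every state is close to one of these two points when $a$ and $N-v$ are small. The multipliers at $(-1,0,0)$ are $e^{\pm2\pi i\sqrt2v}\neq1$. The state near this point is therefore unique, and so it equals its mirror image.

Near $(1,0,0)$ we use a Lyapunov-Schmidt reduction. We look for small periodic functions $\beta,\theta$ and a constant $b$ such that
\[
\dot\beta=v\sin\phi,\quad \dot\theta=(N-w)\sin\beta-b,\quad \av\beta=\mu.
\]
At $\mu=a=0$ and $N=v$, the linearization is
\[
(\beta,\theta,b)\mapsto(\dot\beta-v\theta,\;\dot\theta+b,\;\av\beta).
\]
It is invertible as a map from periodic $C^1$ functions and constants to periodic continuous functions and constants. There is thus a unique small solution, analytic in $(\mu,a,N)$. The states correspond to the zeros of $b(\mu,a,N)$.

The problem is invariant under a simultaneous change of sign of $\beta,\theta,b,\mu,a$. It is also invariant under the shift $z\to z+\pi$ combined with $a\to-a$. Hence $b$ is odd in $\mu$ and even in $a$, and the solution with $\mu=0$ is balanced.

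At $a=0$ we have $b=N\sin\mu-v\tan\mu$. At $N=v$ we have $\beta=\mu+va\cos z$ and $\phi=-a\sin z$, up to terms of third order in $(\mu,a)$. Up to terms of fifth order, this gives
\[
b=\frac v2\av{\beta\phi^2-\beta^3}=\frac v4(1-3v^2)a^2\mu-\frac v2\mu^3.
\]
Altogether, with $r=|N-v|+a^2+\mu^2$,
\begin{equation}
b=\mu\Big[N-v-\frac v4(3v^2-1)a^2-\frac v2\mu^2+\mathcal O(r^2)\Big].
\end{equation}
In the range \eqref{gap}, the bracket is negative for all small $\mu$ and small $a\neq0$. Hence $\mu=0$. Every state is then balanced, and none is self-trapped. \hfill$\square$

\section{Conclusion}

We have obtained two sharp conditions for the persistence of equilibria in an oscillating double well, neither of which involves the amplitude or the waveform of the drive. We state them with the frequency $\omega$ restored. For $\omega\ge2\sqrt3\,c$, self-trapped states exist at every norm above the undriven threshold, and this fails at slightly lower frequencies. There are exactly two balanced states for every drive if and only if $\omega^2\ge2c(2c+N)$. We have also given explicit conditions under which the drive stabilizes or destabilizes these two states.

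Some questions remain open. Our stability criteria are sufficient but not necessary, and they leave a range around $\av{\cos x_0}=0$ undecided. The self-trapped states are obtained topologically, and we have not shown that they lie on a single continuous branch. The branch splitting and chaotic tunneling computed in \cite{jiang} at stronger coupling are also outside the range of our theorems.

\begin{thebibliography}{99}

\bibitem{dunlap} D. H. Dunlap and V. M. Kenkre, Phys. Rev. B \textbf{34}, 3625 (1986).

\bibitem{grossmann} F. Grossmann, T. Dittrich, P. Jung, and P. H\"anggi, Phys. Rev. Lett. \textbf{67}, 516 (1991).

\bibitem{dellavalle} G. Della Valle \emph{et al.}, Phys. Rev. Lett. \textbf{98}, 263601 (2007).

\bibitem{kierig} E. Kierig \emph{et al.}, Phys. Rev. Lett. \textbf{100}, 190405 (2008).

\bibitem{smerzi} A. Smerzi, S. Fantoni, S. Giovanazzi, and S. R. Shenoy, Phys. Rev. Lett. \textbf{79}, 4950 (1997); S. Raghavan, A. Smerzi, S. Fantoni, and S. R. Shenoy, Phys. Rev. A \textbf{59}, 620 (1999).

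\bibitem{albiez} M. Albiez \emph{et al.}, Phys. Rev. Lett. \textbf{95}, 010402 (2005).

\bibitem{holthaus} M. Holthaus and S. Stenholm, Eur. Phys. J. B \textbf{20}, 451 (2001); M. Holthaus, Phys. Rev. A \textbf{64}, 011601(R) (2001).

\bibitem{wang} G.-F. Wang, L.-B. Fu, and J. Liu, Phys. Rev. A \textbf{73}, 013619 (2006).

\bibitem{luo} X. Luo, Q. Xie, and B. Wu, Phys. Rev. A \textbf{76}, 051802(R) (2007); \emph{Quasi-energies and Floquet states of two weakly coupled Bose-Einstein condensates under periodic driving}, arXiv:0712.1257.

\bibitem{jiang} H. Jiang, H. Susanto, T. M. Benson, and K. A. Cliffe, \emph{Persistence of equilibrium states in an oscillating double-well potential}, arXiv:1303.1666.

\bibitem{lyu} G. Lyu, L.-K. Lim, and G. Watanabe, arXiv:2001.06173.

\bibitem{le} X. Le \emph{et al.}, arXiv:2207.04756.

\bibitem{seligmann} S. Seligmann and M. Holthaus, arXiv:2503.18465.

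\bibitem{ortega} R. Ortega, Regul. Chaotic Dyn. \textbf{18}, 585 (2013); Rend. Sem. Mat. Univ. Politec. Torino \textbf{75}, 53 (2017).

\bibitem{granas} A. Granas and J. Dugundji, \emph{Fixed Point Theory} (Springer, New York, 2003).

\bibitem{floer} A. Floer, Commun. Math. Phys. \textbf{120}, 575 (1989); H. Hofer and D. A. Salamon, in \emph{The Floer Memorial Volume} (Birkh\"auser, Basel, 1995), p.~483.

\bibitem{collier} B. Collier, E. Kerman, B. M. Reiniger, B. Turmunkh, and A. Zimmer, \emph{A symplectic proof of a theorem of Franks}, arXiv:1107.1282.

\bibitem{hwz} H. Hofer, K. Wysocki, and E. Zehnder, Ann. of Math. \textbf{157}, 125 (2003), Appendix.

\bibitem{swift} J. W. Swift and K. Wiesenfeld, Phys. Rev. Lett. \textbf{52}, 705 (1984).

\bibitem{simon} C. P. Simon, Invent. Math. \textbf{26}, 187 (1974); S. Pelikan and E. E. Slaminka, Ergodic Theory Dynam. Systems \textbf{7}, 463 (1987).

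\bibitem{russmann} H. R\"ussmann, Ergodic Theory Dynam. Systems \textbf{22}, 1551 (2002).

\bibitem{as} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions} (Dover, New York, 1965), Table 9.1.

\end{thebibliography}

\end{document}
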